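\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\title{Quantum ergodicity for abelian covers of surfaces}
\author{Claude}
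\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish quantum ergodicity on large abelian covers of a closed surface, for an arbitrary metric and an arbitrary bounded potential. These covers have no uniform spectral gap. On the mod $N$ homology cover, the quantum variance is $O(1/N)$ for every eigenbasis. Quantum ergodicity also holds along all abelian covers of prime degree, and along arbitrary abelian covers after a correction of bounded index, which cannot be omitted. The main new ingredient is that a complex Fermi variety of a surface shares no component with any of its nontrivial real translates.
\end{abstract}

\maketitle

\section{Introduction}

This article is about eigenfunctions on large surfaces which are not expanders. Take closed surfaces whose area tends to infinity, and fix a window of energies. Quantum ergodicity in this regime says that most eigenfunctions in the window give each prescribed region its fair share of mass.

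The classical theorem \cite{Sh,Ze,CdV} concerns one manifold at high energy. Its large-scale version was proved for regular graphs by Anantharaman and Le Masson \cite{ALM}, and for hyperbolic surfaces by Le Masson and Sahlsten \cite{LS}; see \cite{ABL,AnSa} for extensions to other spaces and observables. This theory rests on two hypotheses: Benjamini--Schramm convergence to the universal cover, and a uniform spectral gap. On graphs, neither can simply be deleted \cite{Mc}.

The question is then whether natural families of surfaces remain quantum ergodic without these hypotheses. The basic test case is the family of abelian covers of a fixed surface, which has been the standard source of small eigenvalues since Randol \cite{Ra}. In genus at least two these covers violate both hypotheses, since null-homologous closed geodesics lift to closed geodesics in all of them. To our knowledge, the question was open for the abelian covers of every hyperbolic surface. We answer it here for all metrics.

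Our starting point is the work of McKenzie and Sabri \cite{MS} on periodic graphs. They average the observable over an infinite time before letting the graph grow. In Floquet variables, only exact coincidences $E_s(\theta+\beta)=E_w(\theta)$ between band functions survive, and quantum ergodicity follows if these are rare. Liu \cite{Liu1} verified this for discrete Schr\"odinger operators on $\Z^d$ through the factorization of the dispersion polynomial, and Cao and Xiang \cite{CX} treated certain Dirichlet truncations. On a surface the reduction is still available, but the condition is harder to check. There is no dispersion polynomial, and in higher genus the bands are not explicit even for the hyperbolic Laplacian.

We find three kinds of behavior:
\begin{itemize}
\item Covers which approach the maximal abelian cover are quantum ergodic, with a polynomial rate for homology covers (Theorem~\ref{thm:hom}).
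\item Arbitrary abelian covers are quantum ergodic relative to a subgroup of bounded index in the deck group. For large prime degrees, this subgroup is the whole group (Theorem~\ref{thm:gen}).
\item For some covers, passing to the subgroup is necessary (Proposition~\ref{prp:no}).
\end{itemize}

\subsection{Main results}
Let $X$ be a closed connected oriented surface of genus $g\ge1$ with a smooth Riemannian metric, and let $V\in L^\infty(X,\R)$. An \emph{abelian cover} $Y\to X$ is a connected normal cover with finite abelian deck group $G$. Let $H_Y=-\Delta+V$ be the lifted operator, and let $(\psi_j)$ be any orthonormal eigenbasis of $L^2(Y)$, with eigenvalues $\lambda_j$.

An \emph{observable} is a measurable function $a:Y\to\C$ with $|a|\le1$. It may depend on $Y$ in any way. Fix a compact interval $I$. For an integer $M\ge1$, put
\[
\Av_Ma(y)=\frac1{|G|}\sum_{h\in G}a(h^My),\qquad
\Var_M(a)=\frac1{|G|}\sum_{\lambda_j\in I}\big|\langle a\psi_j,\psi_j\rangle-\langle(\Av_Ma)\psi_j,\psi_j\rangle\big|^2 .
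\]
The number of terms is $O(|G|)$, and is at least $|G|$ once $I$ contains the first Floquet band. The operator $\Av_1$ is the average over the deck group. For example, if $a$ is the indicator of $k$ translates of a fundamental domain, then $\Av_1a$ is the constant $k/|G|$. A small value of $\Var_1(a)$ then says that most eigenfunctions give this set a mass close to its relative area.

Let $\cH$ be the space of real harmonic $1$-forms on $X$, with the $L^2$ norm. Let $\Lambda\subset\cH$ be the lattice of forms with periods in $2\pi\Z$, and set $\T=\cH/\Lambda$. This torus is the character group of $H_1(X,\Z)$, so the characters of $G$ form a finite subgroup $\hG\subset\T$. Let
\[
\delta(Y)=\max_{\theta\in\T}\operatorname{dist}(\theta,\hG).
\]
The \emph{mod $N$ homology cover} has $G=H_1(X,\Z/N\Z)$ and $\hG=\frac1N\Lambda/\Lambda$, so $\delta(Y)=O(1/N)$.

\begin{thm}[Homology covers]\label{thm:hom}
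There is $C=C(X,V,I)$ such that for every abelian cover, every eigenbasis and every observable,
\[
\Var_1(a)\le C\,\delta(Y).
\]
In particular, $\Var_1(a)=O(1/N)$ on the mod $N$ homology cover.
\end{thm}

The cyclic covers obtained by cutting $X$ along one fixed curve do not satisfy $\delta(Y)\to0$. They are included in the next result.

\begin{thm}[General case]\label{thm:gen}
The following hold uniformly in the eigenbasis and the observable.
\begin{enumerate}[\rm(i)]
\item For every $\varepsilon>0$ there is $M=M(X,V,I,\varepsilon)$ such that $\Var_M(a)\le\varepsilon$ on every abelian cover of $X$.
\item $\Var_1(a)\to0$ along any sequence of abelian covers for which the smallest prime factor of the degree tends to infinity.
\item If $\widetilde X\to X$ is a connected normal cover with group $\Z^d$, $d\geq1$, there are $M$ and $C$ such that $\Var_M(a)\le C/N$ on $\widetilde X/N\Z^d$ for all $N$.
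\end{enumerate}
\end{thm}

Here $\Av_M$ averages over the subgroup of $M$-th powers, whose index is at most $M^{2g}$.

\begin{prp}\label{prp:no}
There is a tower as in \textup{(iii)} along which $\Var_1$ does not tend to zero.
\end{prp}

Theorem~\ref{thm:hom} comes from a statement about Floquet spectra. For $\theta\in\cH_\C=\cH\otimes\C$, define on $H^2(X)$
\[
H(\theta)=-\Delta-2\ii\,\theta\cdot\nabla+\theta\cdot\theta+V,
\]
where the dot is complex bilinear. For real $\theta$ this is $(\dd+\ii\theta)^*(\dd+\ii\theta)+V$. The \emph{Fermi variety} at energy $\lambda$ is
\[
F_\lambda=\{\theta\in\cH_\C:\lambda\in\sigma(H(\theta))\}.
\]
It is $\Lambda$-periodic. By analytic Fredholm theory, it is locally the zero set of one holomorphic function; see \cite{Ku} for background.

\begin{thm}[No nesting]\label{thm:nest}
For every $\lambda\in\C$ and every $\beta\in\cH\setminus\Lambda$, the set $F_\lambda\cap(F_\lambda-\beta)$ is empty or has complex codimension at least two.
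\end{thm}

We prove this by sending $\theta$ to complex infinity, following Thomas \cite{Th}. In genus one, the behavior of these varieties at infinity is classical \cite{KT}. In higher genus, the relevant phases have critical points. We treat them by stationary phase, an idea due to Bukhgeim \cite{Bu} and developed on Riemann surfaces by Guillarmou and Tzou \cite{GT} for inverse problems. The new step is to go to infinity along the \emph{square of a holomorphic spinor}. In that direction $F_\lambda$ approaches two copies of the theta divisor, and no nontrivial translation preserves a theta divisor.

Our general criterion holds in any dimension. Together with a recent theorem of Liu \cite{Liu2}, it gives the Euclidean case as well. Nothing else in the paper depends on \cite{Liu2}.

\begin{prp}[Euclidean crystals]\label{prp:euc}
Theorem~\ref{thm:hom} also holds when $X$ is the flat torus $\R^d/\Z^d$, for any $d$, and $V$ is real and continuous.
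\end{prp}

\subsection*{Open problem}
Our constants come from compactness and are not effective. Can the window $I$ in Theorem~\ref{thm:hom} grow like a power of $N$?

\subsection{Stronger statements}
The average over eigenfunctions cannot be replaced by a supremum (\S\ref{sec:que}). The rate $1/N$ is attained on the square torus (\S\ref{sec:rate}). Finally, $\Av_1a$ cannot in general be replaced by the mean of $a$. Indeed, near the bottom of the spectrum, the density of a Bloch function within each cell is close to the square of the ground state of $X$, which is not constant unless $V$ is. As in \cite{MS}, the theorems describe how mass is shared between cells.

\subsection{Structure of the paper}
Section~\ref{sec:crit} bounds the variance in terms of exceptional shifts of the Floquet spectrum. Section~\ref{sec:surf} controls these shifts on surfaces and proves the three theorems. Section~\ref{sec:ex} contains the examples, including Propositions~\ref{prp:no} and~\ref{prp:euc}.

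\section{Proof of the general criterion}\label{sec:crit}

In this section $X$ may be any closed connected Riemannian manifold with torsion-free $H_1(X,\Z)$. For $\beta\in\T$, let
\[
R_\beta(I)=\{\theta\in\T:\sigma(H(\theta))\cap\sigma(H(\theta+\beta))\cap I\ne\emptyset\}.
\]
Given a closed subgroup $K\subset\T$ of dimension $d\ge1$, the set of \emph{exceptional shifts} is
\[
\cE(K,I)=\{\beta\in K: R_\beta(I)\cap K\text{ has an interior point in }K\}.
\]
We write $I'$ for the closed $1$-neighborhood of $I$.

\begin{prp}\label{prp:crit}
There is $C=C(X,V,I,K)$ with the following property. If $\hG\subset K$ is $\delta$-dense in $K$, and $M\beta=0$ for all $\beta\in\hG\cap\cE(K,I')$, then $\Var_M(a)\le C\delta$.
\end{prp}

Steps 1 and 2 adapt the argument of \cite{MS}. Step 3 replaces its count of polynomial roots on lines by a slicing argument of the kind found in \cite{YC}. Step 4 describes what an exceptional shift entails.

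\subsection{Step 1}
For $\theta\in\hG$, the function $\exp(\ii\int\theta)$ is single-valued on $Y$. The map $u\mapsto|G|^{-1/2}\exp(\ii\int\theta)u$ is an isometry from $L^2(X)$ onto a subspace $L^2_\theta\subset L^2(Y)$, and it carries $H(\theta)$ to $H_Y$. These are the isotypic subspaces for $G$, so $L^2(Y)=\bigoplus_{\theta\in\hG}L^2_\theta$.

Let $P_\lambda$ be the eigenprojections of $H_Y$. Let $P_{\lambda,\theta}$ be the part of $P_\lambda$ in $L^2_\theta$, and set $P_{I,\theta}=\sum_{\lambda\in I}P_{\lambda,\theta}$. Elliptic regularity gives $\|u\|_\infty\le C\|u\|_2$ on the range of $\mathbf 1_I(H(\theta))$, uniformly in $\theta\in\T$. The kernel of $P_{I,\theta}$ is therefore at most $C/|G|$ on the diagonal, and
\begin{equation}\label{e:hs}
\|fP_{I,\theta}\|_{HS}^2\le C|G|^{-1}\|f\|_{L^2(Y)}^2 .
\end{equation}

\subsection{Step 2}
Write $a=\sum_{\beta\in\hG}a_\beta$ with $a_\beta\in L^2_\beta$. Then $b=a-\Av_Ma$ is the sum of the $a_\beta$ with $M\beta\neq0$.

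The numbers $\langle b\psi_j,\psi_j\rangle$ are unchanged if $b$ is replaced by $\frac1T\int_0^T\ee^{\ii tH_Y}b\,\ee^{-\ii tH_Y}\dd t$. As $T\to\infty$, the compression of this operator to the window $I$ tends to $\sum_{\lambda\in I}P_\lambda bP_\lambda$. Multiplication by $a_\beta$ maps $L^2_\theta$ into $L^2_{\theta+\beta}$, so
\begin{align*}
|G|\Var_M(a)&\le\sum_{\lambda\in I}\|P_\lambda bP_\lambda\|_{HS}^2
=\sum_{M\beta\ne0}\ \sum_{\theta\in\hG}\ \sum_{\lambda\in I}\|P_{\lambda,\theta+\beta}\,a_\beta P_{\lambda,\theta}\|_{HS}^2\\
&\le\sum_{M\beta\ne0}\ \sum_{\theta\in R_\beta(I)\cap\hG}\|a_\beta P_{I,\theta}\|_{HS}^2 .
\end{align*}
Now use \eqref{e:hs} and $\sum_\beta\|a_\beta\|^2\le|G|\operatorname{vol}(X)$. We obtain
\begin{equation}\label{e:var}
\Var_M(a)\le C\max_{\beta\in\hG,\ M\beta\ne0}\frac{|R_\beta(I)\cap\hG|}{|G|}.
\end{equation}

\subsection{Step 3}
Fix $(\theta_0,\beta_0)\in K\times K$. Choose an open interval $J$ with $I\subset J\subset I'$ whose endpoints are not eigenvalues of $H(\theta_0)$ or $H(\theta_0+\beta_0)$. For complex $(\theta,\beta)$ near $(\theta_0,\beta_0)$, restrict $H(\theta)$ and $H(\theta+\beta)$ to their Riesz subspaces for the circle with diameter $J$. The two characteristic polynomials are monic, with holomorphic coefficients \cite[Ch.~VII]{Ka}. Let $r(\theta,\beta)$ be their resultant. For real arguments,
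\begin{equation}\label{e:res}
\theta\in R_\beta(I)\ \Longrightarrow\ r(\theta,\beta)=0\ \Longrightarrow\ \theta\in R_\beta(I').
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prp:crit}]
We may assume that $\delta$ is small. Cover $K\times K$ by finitely many products $Q\times Q'$ of closed cubes, in linear coordinates on $K$, such that a resultant $r$ is defined near each product. Let $\beta\in Q'\setminus\cE(K,I')$, and put $A=\{\theta\in Q:r(\theta,\beta)=0\}$. By \eqref{e:res} and analyticity, $A$ contains $R_\beta(I)\cap Q$ and has measure zero.

Gabrielov's theorem \cite[Theorem 3.14]{BM} states that the fibers of a compact semianalytic set under a linear projection have a bounded number of connected components. Hence $A\cap\Pi$ has $O(1)$ components, uniformly in $\beta$ and in the affine subspace $\Pi$ parallel to a coordinate subspace.

Take a cubical grid of mesh $\delta$, translated so that no vertex lies in $A$. For each closed grid cube meeting $A$, choose a face of least dimension $k\ge1$ which meets $A$. The relative boundary of this face misses $A$. So the face contains a whole component of $A\cap\Pi$, where $\Pi$ is its affine span. There are $O(\delta^{k-d})$ such $k$-dimensional subspaces, and a face belongs to at most $2^d$ cubes. Thus $A$ meets $O(\delta^{1-d})$ cubes.

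The group $\hG$ has a fundamental domain in $K$ contained in a ball of radius $\delta$. Comparing volumes shows that each cube contains $O(\delta^d|G|)$ points of $\hG$. Therefore $|R_\beta(I)\cap\hG|\le C\delta|G|$ for all $\beta\in K\setminus\cE(K,I')$, and \eqref{e:var} gives the result.
\end{proof}

\subsection{Step 4}
Let $B=\{(\theta,\lambda):\theta\in F_\lambda\}$ be the Bloch variety. Part (i) of the next lemma is the analogue of a criterion in \cite{Liu1}.

\begin{lem}\label{lem:exc}
\begin{enumerate}[\rm(i)]
\item If $\beta\in\cE(\T,I)$, then $B\cap(B-(\beta,0))$ contains a germ of hypersurface. Moreover, for some $\lambda$, the set $F_\lambda\cap(F_\lambda-\beta)$ has a component of codimension at most one.
\item If $\cE(K,I)$ is infinite, then some $F_\lambda$ contains a nontrivial segment of $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\theta_0$ be an interior point of $R_\beta(I)$. Then $r(\cdot,\beta)$ vanishes on a real, hence on a complex, neighborhood of $\theta_0$. The ring of holomorphic germs at $\theta_0$ is factorial. So the two characteristic polynomials have a common monic factor $P(\theta,\lambda)$ of positive degree. Its zero set lies in $B\cap(B-(\beta,0))$. For the second claim, take $\lambda$ to be a root of $P(\theta_0,\cdot)$.

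(ii) Take $\beta_n\in\cE(K,I)$ with $\beta_n\to\beta_0$ and $\beta_n\ne\beta_0$. Pick interior points $\theta_n$ of $R_{\beta_n}(I)\cap K$. We may assume that $\theta_n\to\theta_0$. Form $r$ at $(\theta_0,\beta_0)$. For large $n$, analyticity gives $r(\cdot,\beta_n)\equiv0$ on a fixed open ball of $K$ around $\theta_0$.

In this ball, choose $\theta_*$ to maximize the number of distinct eigenvalues of $H(\theta)$ in $J$ plus the corresponding number for $H(\theta+\beta_0)$. Both numbers are lower semicontinuous, so both are constant near $\theta_*$. The eigenvalues in $J$ are therefore analytic functions $E_i$ near $\theta_*$ and $E'_j$ near $\theta_*+\beta_0$ in $K$.

On a fixed small ball around $\theta_*$, for each large $n$, one of the functions $E_i(\theta)-E_j'(\theta+\beta_n)$ vanishes identically. Along a subsequence, $(i,j)$ is fixed and $(\beta_n-\beta_0)/|\beta_n-\beta_0|$ tends to some $\omega$. Letting $n\to\infty$ shows that $E_i(\theta)=E'_j(\theta+\beta_0)$. Hence $E'_j(\theta+\beta_n)=E'_j(\theta+\beta_0)$, and so $\partial_\omega E'_j=0$. Thus $E_j'$ is constant on a segment.
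\end{proof}

\section{The case of surfaces}\label{sec:surf}

We now view $X$ as a Riemann surface. Inner products are linear in the first argument.

\subsection{Factorization}
For $\gamma\in\cH$, let $D_\gamma=\bar\partial+\ii\gamma^{0,1}$, acting from functions to $(0,1)$-forms. Since $\gamma$ is closed, Stokes' formula gives $\|(\dd+\ii\gamma)u\|^2=2\|D_\gamma u\|^2$. For $\theta\in\cH_\C$, set
\[
\gamma_+(\theta)=2\Re\theta^{1,0},\qquad\gamma_-(\theta)=2\Re\theta^{0,1}.
\]
Then $H(\theta)=2D_{\gamma_+}^*D_{\gamma_-}+V$, because both sides are holomorphic in $\theta$ and they agree on $\cH$.

Fix a base point $x_0$. For $\ell\in\Lambda$, the function $e_\ell(x)=\exp(\ii\int_{x_0}^x\ell)$ is single-valued, and $D_{\gamma+\ell}=\bar e_\ell D_\gamma e_\ell$. So if $\gamma_\pm(\theta)=\mu^\pm+\ell^\pm$ with $\ell^\pm\in\Lambda$, then
\begin{equation}\label{e:fact}
H(\theta)\ \text{ is unitarily equivalent to }\ 2\bar e_\ell D_{\mu^+}^*e_\ell D_{\mu^-}+V,\qquad\ell=\ell^+-\ell^- .
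\end{equation}

Put $\cN_\gamma=\ker D_\gamma^*$. If $\gamma\notin\Lambda$, then $D_\gamma$ is injective, and $\dim\cN_\gamma=g-1$ by Riemann--Roch. On $\cH\setminus\Lambda$, the space $\cN_\gamma$ depends continuously on $\gamma$ in the $C^\infty$ topology. The left inverse
\[
L_\gamma=(D_\gamma^*D_\gamma)^{-1}D_\gamma^*
\]
and its adjoint are bounded from $L^2$ to $H^1$, and depend continuously on $\gamma$. In particular, $L_\gamma$ is compact on $L^2$. Since $H^1\subset L^4$, duality shows that $L_\gamma:L^{4/3}\to L^2$ is bounded, locally uniformly in $\gamma\notin\Lambda$.

Fix a holomorphic $1$-form $\alpha\ne0$, with zero set $Z$. At each $p\in Z$, choose a coordinate $w$ in which $\alpha=\dd(w^{m_p})$, with $m_p\ge2$. The elements of $\cN_\gamma$ are the solutions of $(\partial+\ii\gamma^{1,0})\eta=0$. Near $p$ they have the form
\[
\eta=\ee^{-\ii\varphi(w)}\,\overline{h(w)}\,\dd\bar w,\qquad\varphi,h\text{ holomorphic},\quad\varphi(0)=0 .
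\]
Let $\ord_p\eta$ be the vanishing order of $h$. Let $\eta_{p,k}$ be the coefficient of $\bar w^k\dd\bar w$ in the Taylor series of $\eta$. Then $\ord_p\eta\ge k$ if and only if $\eta_{p,0}=\dots=\eta_{p,k-1}=0$. In that case, $\eta=(\eta_{p,k}\bar w^k+O(|w|^{k+1}))\dd\bar w$.

For $0<s\le1$, define
\[
\cN^s_\gamma=\{\eta\in\cN_\gamma:\ord_p\eta\ge sm_p-1\text{ for all }p\in Z\}.
\]
For $\eta\in\cN_\gamma^s$, let $[\eta]_{p,s}=\eta_{p,sm_p-1}$ if $sm_p$ is an integer, and $[\eta]_{p,s}=0$ otherwise. Finally, for $0<s<1$, put
\[
c_{p,s}=\frac{2\pi\,\Gamma(s)}{m_p\,\Gamma(1-s)}>0 .
\]

\subsection{Large complex characters}
The following test for leaving the Fermi variety will be used twice.

\begin{prp}\label{prp:key}
Let $\theta_n\in\cH_\C$, and write $\gamma_\pm(\theta_n)=\mu_n^\pm+\ell_n^\pm$ with $\ell_n^\pm\in\Lambda$. Put $\ell_n=\ell_n^+-\ell_n^-$ and $e_n=e_{\ell_n}$. Assume the following.
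\begin{enumerate}[\rm(a)]
\item $\ell_n=2\Re(z_n\alpha)+O(1)$ with $z_n\in\C$, $|z_n|\to\infty$, and $e_n(p)\to\epsilon_p$ for each $p\in Z$.
\item $\mu_n^\pm\to\mu^\pm\notin\Lambda$.
\item There are $s_1,\dots,s_{g-1}\in(0,1)$ and bases $(\eta^\pm_{n,i})_i$ of $\cN_{\mu_n^\pm}$ such that $\eta^\pm_{n,i}\in\cN^{s_i}_{\mu_n^\pm}$ and $\eta^\pm_{n,i}\to\xi_i^\pm$ in $C^\infty$, and the matrix
\[
W_{ij}=\mathbf 1_{s_i=s_j}\sum_{p\in Z}c_{p,s_i}\,\bar\epsilon_p\,[\xi_i^+]_{p,s_i}\overline{[\xi_j^-]_{p,s_j}}
\]
is invertible.
\end{enumerate}
Then for every $\lambda\in\C$ we have $\theta_n\notin F_\lambda$ for large $n$.
\end{prp}

Condition (c) is empty when $g=1$.

\begin{proof}
We drop the index $n$. Write $\tau=|z|$, and let $D_\pm,L_\pm$ be the operators attached to $\mu_n^\pm$. We claim that
\begin{gather}
\|L_-\bar eL_+^*\|_{L^2\to L^2}\to0,\label{e:c1}\\
\tau^{s_i}\big(\|L_-(\bar e\eta_i^+)\|+\|L_+(e\eta_i^-)\|\big)\to0,\label{e:c2}\\
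\tau^{s_i+s_j}\langle\bar e\eta_i^+,\eta_j^-\rangle\to W_{ij}.\label{e:c3}
\end{gather}

Assume this for now. Let $u\in H^2$ and $v=D_+^*eD_-u$. Since $D_+^*L_+^*=1$, we can write
\[
D_-u=\bar eL_+^*v+\sum_iy_i\tau^{s_i}\,\bar e\eta_i^+,\qquad y\in\C^{g-1}.
\]
The left side is orthogonal to each $\eta_j^-$. Pairing with $\tau^{s_j}\eta_j^-$ and using \eqref{e:c3} and \eqref{e:c2}, we get
\[
\sum_i(W_{ij}+o(1))y_i=-\tau^{s_j}\langle v,L_+(e\eta_j^-)\rangle=o(1)\|v\|.
\]
So $|y|=o(1)\|v\|$. Applying $L_-$ to the formula for $D_-u$ now gives $\|u\|\le o(1)\|v\|$, uniformly in $u$. An eigenfunction of the operator in \eqref{e:fact} with eigenvalue $\lambda$ satisfies $2\|v\|\le\|V-\lambda\|_\infty\|u\|$. This is impossible for large $n$.

\smallskip
\emph{Proof of \eqref{e:c1}.} Locally, $\bar e$ is $\ee^{-2\ii\Re(z\Phi)}$ times a factor bounded in $C^\infty$, where $\dd\Phi=\alpha$. If $f$ is bounded in $C^2$ and supported in a fixed compact subset of $X\setminus Z$, two integrations by parts give
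\begin{equation}\label{e:away}
\int_X\bar ef=O(\tau^{-2}).
\end{equation}
Hence multiplication by $\bar e$ tends to zero in the weak operator topology. The operators $L_\pm$ converge in norm to compact operators, so \eqref{e:c1} follows.

\smallskip
\emph{Proof of \eqref{e:c2}.} The two terms are symmetric, so we treat the first. Let $\eta=\eta_i^+$ and $s=s_i$. Near $p\in Z$, write $m=m_p$, $\rho=\tau^{-1/m}$ and $t=|w|/\rho$. Take a smooth cutoff $\kappa$ which vanishes on each disc $\{t\le1\}$, equals one outside the discs $\{t\le2\}$, and satisfies $|\nabla\kappa|\le C/\rho$.

For a function $f$ we have $D_-(\bar ef)=\bar e(-\ii\bar z\bar\alpha f+D'f)$, where $D'$ is $\bar\partial$ plus a uniformly bounded term of order zero. Put
\[
f=\frac{\ii\kappa\eta}{\bar z\bar\alpha},\qquad q=(1-\kappa)\eta-D'f .
\]
Then $\bar e\eta=D_-(\bar ef)+\bar eq$, so $L_-(\bar e\eta)=\bar ef+L_-(\bar eq)$.

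Near $p$ we have $|\eta|\le C|w|^{sm-1}$ and $|\nabla\eta|\le C|w|^{sm-2}$. It follows that
\[
\tau^s|f|\le C\,t^{-m(1-s)}\mathbf 1_{t\ge1},\qquad
\tau^s|q|\le\frac C{|w|}\big(\mathbf 1_{t\le2}+t^{-m(1-s)}\mathbf 1_{t\ge1}\big).
\]
Away from $Z$, both quantities are $O(\tau^{s-1})$. By dominated convergence, $\tau^sf\to0$ in $L^2$ and $\tau^sq\to0$ in $L^{4/3}$. This proves \eqref{e:c2}.

\smallskip
\emph{Proof of \eqref{e:c3}.} Since $s_i+s_j<2$, the region away from $Z$ is negligible by \eqref{e:away}. We localize near $p$ with a fixed radial cutoff $\chi$ equal to one near $w=0$, and write $\dd A$ for Lebesgue measure.

Suppose that $f$ is supported in the coordinate disc, bounded in $C^\infty$, and $O(|w|^k)$ at zero. Then
\begin{equation}\label{e:osc}
\int\ee^{-2\ii\Re(zw^m)}f\,\dd A=O(\rho^{k+2}).
\end{equation}
Indeed, $(1-\kappa)f$ has $L^1$ norm $O(\rho^{k+2})$. For $\kappa f$, choose $\kappa$ to be a fixed smooth function of $t$, and integrate by parts $n'$ times in $\bar w$. Each integration gains a factor $O(\tau^{-1}|w|^{-m})=O(t^{-m})$. The result is at most $C\int_{t\ge1}|w|^kt^{-mn'}\dd A$, which is $O(\rho^{k+2})$ once $mn'>k+2$.

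Near $p$, we have $\bar e=\overline{e(p)}\,\ee^{-2\ii\Re(zw^m)}\sigma$, where $\sigma$ is bounded in $C^\infty$ and $\sigma(0)=1$. Let $k=\lceil s_im\rceil-1$ and $k'=\lceil s_jm\rceil-1$. The area form multiplied by $|\dd\bar w|^2$ is $2\,\dd A$. By \eqref{e:osc}, the contribution of $p$ to $\langle\bar e\eta_i^+,\eta_j^-\rangle$ is
\[
2\,\overline{e(p)}\,(\eta_i^+)_{p,k}\,\overline{(\eta_j^-)_{p,k'}}\int\chi\,\ee^{-2\ii\Re(zw^m)}\bar w^kw^{k'}\dd A+O(\rho^{k+k'+3}).
\]
The integral is $O(\rho^{k+k'+2})$. This is $o(\tau^{-s_i-s_j})$ unless both $s_im$ and $s_jm$ are integers. In that case $0\le k,k'\le m-2$, and the rotation $w\mapsto\ee^{2\pi\ii/m}w$ shows that the integral vanishes unless $k=k'$.

We are left with $s_i=s_j=s$ and $k=k'=sm-1$. The substitution $\zeta=w^m$ turns the integral into
\[
\frac1m\int\chi(|\zeta|^{1/m})\,\ee^{-2\ii\Re(z\zeta)}|\zeta|^{2s-2}\dd A(\zeta)
=\Big(\frac{\pi\,\Gamma(s)}{m\,\Gamma(1-s)}+o(1)\Big)\tau^{-2s}.
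\]
Here we used the Fourier transform of the Riesz kernel $|\zeta|^{2s-2}$, and the rapid decay at infinity of the transform of $(1-\chi)|\zeta|^{2s-2}$. Summing over $p$ gives \eqref{e:c3}.
\end{proof}

\subsection{The square of a spinor}
Every compact Riemann surface of positive genus has an odd theta characteristic \cite{At}. This is a square root of the canonical bundle $K_X$ whose space of holomorphic sections has odd dimension. In this subsection, $\alpha$ is the square of a nonzero section. All $m_p$ are then odd, and the divisor
\[
\mathfrak d=\sum_{p\in Z}\tfrac12(m_p-1)\,p
\]
has degree $g-1$. Let $\Theta\subset\T$ be the set of $\gamma$ for which some nonzero $\eta\in\cN_\gamma$ vanishes on $\mathfrak d$. It contains $0$, as $\eta=\bar\alpha$ shows.

Let $\mathcal L_\gamma$ be the holomorphic line bundle defined by $D_\gamma$. The map $\gamma\mapsto\mathcal L_\gamma$ identifies $\T$ with $\operatorname{Pic}^0(X)$, and complex conjugation identifies $\cN_\gamma$ with $H^0(K_X\otimes\mathcal L_\gamma^{-1})$. Therefore
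\[
\Theta=\{\gamma:H^0(K_X(-\mathfrak d)\otimes\mathcal L_\gamma^{-1})\ne0\}.
\]
This is a copy of the variety of effective divisor classes of degree $g-1$. By Riemann's theorem it is an irreducible hypersurface defining a principal polarization, so no nonzero translation preserves it \cite[Ch.~11]{BL}. It is analytic in $\gamma^{0,1}$, and hence also in $\gamma^{1,0}$.

Let $\pi:\cH_\C\to\T\times\T$ be the map induced by $(\gamma_+,\gamma_-)$, and set
\[
\Sigma=(\Theta\times\T)\cup(\T\times\Theta).
\]
The preimage $\pi^{-1}(\Sigma)$ is a complex hypersurface.

\begin{lem}\label{lem:theta}
If $\theta_n\in F_\lambda$ and $\theta_n=z_n\alpha+O(1)$ with $|z_n|\to\infty$, then every limit point of $\pi(\theta_n)$ lies in $\Sigma$.
\end{lem}

\begin{proof}
Suppose that a subsequence of $\pi(\theta_n)$ tends to $(\mu^+,\mu^-)$ with $\mu^\pm\notin\Theta$. After a further extraction, conditions (a) and (b) of Proposition~\ref{prp:key} hold.

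There are $g-1$ pairs $i=(p,k)$ with $0\le k<\frac12(m_p-1)$. For $\gamma\notin\Theta$, the map $\eta\mapsto(\eta_{p,k})_{(p,k)}$ is an isomorphism $\cN_\gamma\to\C^{g-1}$. Let $(\eta_i(\gamma))_i$ be the preimage of the standard basis. It depends continuously on $\gamma$. Put $s_i=(k+1)/m_p$, which is less than $\frac12$.

At $p$, the form $\eta_i$ has order $k=s_im_p-1$ and leading coefficient $1$. At any other $p'\in Z$, its order is at least $\frac12(m_{p'}-1)>s_im_{p'}-1$. Thus $\eta_i\in\cN_\gamma^{s_i}$, and $[\eta_i]_{p',s_i}=\mathbf 1_{p'=p}$ for all $p'\in Z$.

For the bases $\eta_i(\mu_n^\pm)$, the matrix $W$ is therefore diagonal, with entries $c_{p,s_i}\bar\epsilon_p\ne0$. Proposition~\ref{prp:key} contradicts $\theta_n\in F_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
Lemma~\ref{lem:theta} implies $F_\lambda\ne\cH_\C$, since any point of $\T\times\T$ is the image of a sequence $n\alpha+O(1)$. Let $\cC$ be the union of the components of codimension one of $F_\lambda\cap(F_\lambda-\beta)$. It is $\Lambda$-periodic, and we must show that it is empty.

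As $\beta\notin\Lambda$, the irreducible hypersurfaces $\Theta$ and $\Theta-\beta$ are distinct. Hence
\[
S=\pi^{-1}(\Sigma)\cap(\pi^{-1}(\Sigma)-\beta)
\]
has complex codimension at least two in $\cH_\C$.

We claim that the projection $\cC\to\cH_\C/\C\alpha$ is proper. If not, there are $\theta_n=z_n\alpha+O(1)$ in $\cC$ with $|z_n|\to\infty$. We may assume that $\pi(\theta_n)\to\pi(\theta_\infty)$ for some $\theta_\infty$. Because of the codimension of $S$, there is a complex $2$-plane $\Pi\subset\cH_\C$ and a small sphere $\mathbb S\subset\Pi$ centered at zero such that $\theta_\infty+\mathbb S$ misses $S$.

The analytic set $\cC\cap(\theta_n+\Pi)$ contains $\theta_n$ and has positive dimension at each of its points. A compact analytic subset of a ball is finite, so this set contains a point $\theta_n+v_n$ with $v_n\in\mathbb S$. Let $v$ be a limit point of $v_n$. Applying Lemma~\ref{lem:theta} to $\theta_n+v_n$ and to $\theta_n+v_n+\beta$ gives $\theta_\infty+v\in S$. This contradiction proves the claim.

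If $\cC$ is nonempty, it is now a branched cover of $\cH_\C/\C\alpha$ with finitely many sheets \cite[Ch.~1]{Ch}. For generic $\theta$, let $f(\theta)$ be the arithmetic mean of the numbers $z$ with $\theta+z\alpha\in\cC$. By Riemann's extension theorem, $f$ extends to an entire function. It satisfies
\[
f(\theta+\ell)=f(\theta)\quad(\ell\in\Lambda),\qquad f(\theta+z\alpha)=f(\theta)-z\quad(z\in\C).
\]
The second identity gives $\partial_\alpha f=-1$. But $\partial_\alpha f$ is a complex linear combination of derivatives of $f$ in directions belonging to $\cH$. By periodicity, each of these has mean zero over $\cH/\Lambda$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Theorem~\ref{thm:nest} and Lemma~\ref{lem:exc}(i) give $\cE(\T,I')\subset\{0\}$. Apply Proposition~\ref{prp:crit} with $K=\T$ and $M=1$.
\end{proof}

\subsection{General abelian covers}
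When $K$ is a proper subgroup of $\T$, we are no longer free to choose the direction $\alpha$. We compensate by choosing the points along that direction.

\begin{lem}\label{lem:line}
For every $\lambda$, the set $F_\lambda$ contains no nontrivial segment of $\cH$. Consequently, $\cE(K,I)$ is finite for all $K$ and $I$.
\end{lem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:exc}(ii). If $F_\lambda$ contains a segment, then by analyticity it contains a complex line $\beta+\C\omega$, with $\beta,\omega\in\cH$ and $\omega\ne0$. Write $\omega=\alpha+\bar\alpha$ with $\alpha$ holomorphic, and put $\omega'=2\Re(\ii\alpha)$.

Let $\mathcal S$ be the finite set of numbers $k/m_p$ with $p\in Z$ and $1\le k<m_p$. For $s\in\mathcal S$, the space $\cN^s_\gamma$ is the kernel of
\[
\eta\longmapsto\big((\partial+\ii\gamma^{1,0})\eta,\ (\eta_{p,k})_{k<sm_p-1}\big),
\]
which is Fredholm between Sobolev spaces of high order. On the plane $\gamma=\beta+t\omega+t'\omega'$ we have $\gamma^{1,0}=\beta^{1,0}+(t+\ii t')\alpha$. The operator thus depends holomorphically on $t+\ii t'$, and $\dim\cN^s_\gamma$ takes its minimum over the plane outside a discrete set. We may therefore choose $\gamma_0\in\beta+\R\omega$, with $\gamma_0\notin\Lambda$, at which all these dimensions are minimal.

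By Dirichlet's approximation theorem, there are real $t_n\to\infty$ such that
\[
t_n\omega'=\ell'_n+\nu_n,\quad\ell_n'\in\Lambda,\quad\nu_n\to0,\qquad
\exp\Big(\ii t_n\int_{x_0}^p\omega'\Big)\to1\quad(p\in Z),
\]
where the integrals are along fixed paths. The points $\theta_n=\gamma_0+\ii t_n\omega$ lie in $F_\lambda$, and $\gamma_\pm(\theta_n)=\gamma_0\pm t_n\omega'$. Conditions (a) and (b) of Proposition~\ref{prp:key} hold with
\[
\ell_n^\pm=\pm\ell'_n,\qquad\mu_n^\pm=\gamma_0\pm\nu_n,\qquad z_n=2\ii t_n,\qquad\epsilon_p=1 .
\]
It remains to check (c), for $g\ge2$.

The function $\gamma\mapsto\dim\cN^s_\gamma$ is $\Lambda$-periodic, and $\mu_n^\pm$ is congruent to a point of the plane. Minimality gives $\dim\cN^s_{\mu_n^\pm}\ge\dim\cN^s_{\gamma_0}$. Upper semicontinuity gives the reverse inequality for large $n$. As the dimensions agree, these kernels converge to $\cN^s_{\gamma_0}$. The convergence is in $C^\infty$ by elliptic regularity.

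For $s=\min\mathcal S$ we have $\cN^s_{\gamma_0}=\cN_{\gamma_0}$. At the other end, $\cN^1_{\gamma_0}=0$. Indeed, if $\eta\in\cN^1_{\gamma_0}$, then $\bar\eta/\alpha$ is a smooth function in $\ker D_{-\gamma_0}=0$. If $s'$ is the successor of $s$ in $\mathcal S\cup\{1\}$, then the map $\eta\mapsto([\eta]_{p,s})_{p\in Z}$ on $\cN^s_{\gamma_0}$ has kernel $\cN^{s'}_{\gamma_0}$.

For each $s\in\mathcal S$, choose a basis of a complement of $\cN^{s'}_{\gamma_0}$ in $\cN^s_{\gamma_0}$, and give its elements the weight $s_i=s$. Together they form a basis $(\xi_i)$ of $\cN_{\gamma_0}$. Choose $\eta^\pm_{n,i}\in\cN^{s_i}_{\mu_n^\pm}$ tending to $\xi_i$. These are bases for large $n$.

The matrix $W$ is block diagonal. Its block of weight $s$ is the Gram matrix of the linearly independent vectors $(c_{p,s}^{1/2}[\xi_i]_{p,s})_{p\in Z}$ with $s_i=s$. So $W$ is invertible, and Proposition~\ref{prp:key} contradicts $\theta_n\in F_\lambda$.
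\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For (iii), let $K\subset\T$ be the character group of $\Z^d$. By Lemma~\ref{lem:line}, some $M$ annihilates all torsion elements of $\cE(K,I')$. The characters of $\Z^d/N\Z^d$ are $O(1/N)$-dense in $K$, so Proposition~\ref{prp:crit} applies.

If (i) fails, there are covers $Y_n$, eigenbases and observables with $\Var_{n!}(a_n)>\varepsilon$. Then $|G_n|>n$, since otherwise $\Av_{n!}a_n=a_n$. Write $G_n=H_1(X,\Z)/\Gamma_n$. Pass to a subsequence along which each homology class is eventually in $\Gamma_n$ or eventually outside it.

The classes of the first kind form a subgroup $\Gamma$. It is finitely generated, so $\Gamma\subset\Gamma_n$ for large $n$. Thus $\hG_n$ lies in the annihilator $K\subset\T$ of $\Gamma$. In particular $K$ is infinite, so it has positive dimension. Every nontrivial character of $K$ is nontrivial on $\hG_n$ for large $n$. By Weyl's criterion, $\hG_n$ is $\delta_n$-dense in $K$ with $\delta_n\to0$.

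For large $n$, the integer $n!$ annihilates all torsion elements of the finite set $\cE(K,I')$. Proposition~\ref{prp:crit} gives $\Var_{n!}(a_n)\le C\delta_n$, a contradiction.

Finally, $\Av_M=\Av_1$ when $M$ is coprime to $|G|$. So (ii) follows from (i).
\end{proof}

\section{Concrete examples}\label{sec:ex}

\subsection{Euclidean crystals}
We use \cite[Theorem 1.1]{Liu2}: for $X=\R^d/\Z^d$ and continuous $V$, any two irreducible components of the Bloch variety $B$ differ by a translation in $\Lambda\times\{0\}$.

\begin{proof}[Proof of Proposition~\ref{prp:euc}]
Let $\beta\in\cE(\T,I')$. By Lemma~\ref{lem:exc}(i) and the identity principle, translation by $(\beta,0)$ maps some irreducible component of $B$ into $B$. By the theorem just quoted, it maps all of $B$ into $B$. In particular, the lowest eigenvalue $E_0$ of $H(0)$ is an eigenvalue of $H(\beta)$.

Let $u_0>0$ be the ground state of $H(0)$. Then
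\[
\langle(H(\beta)-E_0)u_0f,u_0f\rangle=\int_Xu_0^2\,|(\dd+\ii\beta)f|^2 .
\]
This vanishes for a nonzero $f$ only if $\beta\in\Lambda$. Hence $\cE(\T,I')\subset\{0\}$, and Proposition~\ref{prp:crit} applies.
\end{proof}

\subsection{A twisted cylinder}
\begin{proof}[Proof of Proposition~\ref{prp:no}]
Let $\widetilde X=\R\times(\R/\Z)$, with $\Z$ acting through $(x,y)\mapsto(x+1,y+\frac14)$. Take $V=0$ and $I=[0,8\pi^2]$. If $4$ divides $N$, then $\widetilde X/N\Z=(\R/N\Z)\times(\R/\Z)$.

The generator changes the sign of $a=\cos4\pi y$, so $\Av_1a=0$. The functions
\[
\psi_k=\sqrt{2/N}\,\ee^{2\pi\ii kx/N}\cos2\pi y,\qquad0\le k<N,
\]
are orthonormal eigenfunctions with eigenvalues in $I$, and $\langle a\psi_k,\psi_k\rangle=\frac12$. Any eigenbasis containing them has $\Var_1(a)\ge\frac14$.
\end{proof}

\subsection{The square torus}\label{sec:rate}
On $\R^2/N\Z^2$ with $N\ge3$, take $V=0$, $I=[0,8\pi^2]$ and $a=\cos(4\pi x/N)$. Then $\Av_1a=0$. The $N$ orthonormal eigenfunctions
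\[
\psi_k=\frac{\sqrt2}N\cos(2\pi x/N)\,\ee^{2\pi\ii ky/N},\qquad0\le k<N,
\]
have eigenvalues in $I$ and satisfy $\langle a\psi_k,\psi_k\rangle=\frac12$. Any eigenbasis containing them has $\Var_1(a)\ge1/(4N)$. So the rate in Theorem~\ref{thm:hom} cannot be improved for all $X$.

\subsection{Failure of quantum unique ergodicity}\label{sec:que}
Let $X$ be any of our surfaces, and let $\theta\in\hG$ satisfy $4\theta\ne0$. Take a normalized eigenfunction $u\in L^2_\theta$ in the first band. Since $V$ is real, $\psi=(u+\bar u)/\sqrt2$ is again a normalized eigenfunction.

Let $a=\bar u^2/|u|^2$, with $a=0$ where $u=0$. Then $a\in L^2_{-2\theta}$, so $\Av_1a=0$. Orthogonality of characters gives
\[
\langle a\psi,\psi\rangle=\frac12\int_Y\big(|u|^2+2\bar u^2+a\bar u^2\big)=\frac12 .
\]
Exceptional eigenfunctions therefore exist on every homology cover with $N\ge5$.

\end{document}
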